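\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ent}{\mathsf{h}}
\DeclareMathOperator{\supp}{supp}
\def\qbinom#1#2{{\genfrac{[}{]}{0pt}{}{#1}{#2}}_{q}}

\begin{document}
\allowdisplaybreaks\frenchspacing

\title[Algebraic actions of groups of polynomial growth]{Algebraic actions of groups of polynomial growth: Homoclinic points and symbolic covers}
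\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all summable homoclinic points of the principal algebraic action defined by an arbitrary, not necessarily symmetric, Laplacian on a group of polynomial growth. Unless the group is virtually cyclic, these points are dense and yield an explicit equal-entropy symbolic cover.

We also prove that a finite-entropy principal action of a polycyclic-by-finite group is a factor of a full shift if and only if its summable homoclinic points are dense. It is then a factor of every full shift of larger entropy, but not always of one of equal entropy.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be an infinite, finitely generated group and let $\T=\R/\Z$. We write functions on $\Gamma$ as formal sums $g=\sum_\gamma g_\gamma\gamma$, multiply them by convolution, and put $g^*=\sum_\gamma g_\gamma\gamma^{-1}$. An element $f\in\Z[\Gamma]$ determines the compact group
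\[
X_f=\{\bx\in\T^\Gamma:\bx f^*=0\},
\]
whose dual is $\Z[\Gamma]/\Z[\Gamma]f$. The left shift $\alpha_f$ on $X_f$ is the \emph{principal algebraic action} of $f$. Let $\eta\colon\R^\Gamma\to\T^\Gamma$ be reduction modulo $1$. The elements of
\[
\Delta^1(X_f)=X_f\cap\eta(\ell^1(\Gamma))
\]
are the \emph{summable homoclinic points}. They are parametrised by the left ideal of \emph{multipliers}
\[
\m_f=\Z[\Gamma]\cap\ell^1(\Gamma)f^*.
\]
Indeed, if $u\mapsto uf^*$ is injective on $\ell^1(\Gamma)$, as it will be throughout this paper, then $uf^*\mapsto\eta(u)$ induces an isomorphism
\begin{equation}\label{eq:iso}
\m_f/\Z[\Gamma]f^*\cong\Delta^1(X_f).
\end{equation}
The action is expansive exactly when $1\in\m_f$ \cite[Theorem 3.2]{DS}. We are mainly concerned with the following nonexpansive class.

\begin{defi}
An element $f\in\Z[\Gamma]$ is a \emph{Laplacian} if $f^*=d(1-\mu)$, where $d$ is a positive integer and $\mu$ is a probability measure on $\Gamma\smallsetminus\{1\}$ whose support generates $\Gamma$ as a group.
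\end{defi}

The measure $\mu$ need not be symmetric or centred, and its support need not generate $\Gamma$ as a semigroup. If the random walk with law $\mu$ is transient, then $g\in\Z[\Gamma]$ is a multiplier if and only if $g\sum_{n\ge0}\mu^n$ is summable.

For the standard Laplacian on a free abelian group, Schmidt and Verbitskiy \cite{SV} computed $\m_f$ and showed that the sandpile model is an equal-entropy cover of $X_f$; see \cite{LSV,Strasser} for other commutative polynomials. The first noncommutative example is due to G\"oll, Schmidt and Verbitskiy \cite[Theorems 4.2 and 5.8]{GSV}. It lives on the discrete Heisenberg group $\h$, with generators $x,y$ and central commutator $z=xyx^{-1}y^{-1}$: for $f^*=2-x-y$ the element $(1-z)^2$ is a multiplier, and the full $2$-shift is an equal-entropy cover of $X_f$. For $f=4-x-x^{-1}-y-y^{-1}$, the survey \cite{LS} reports the multiplier $(1-z)^{12}$ and the conjecture that $(1-z)^2$ is enough. Li and Schmidt \cite[Theorem 6.1]{LiS} later proved that $\Delta^1(X_f)$ is dense for symmetric Laplacians on groups with a large centre (for instance, one containing an element of infinite order), provided that the group is not virtually $\Z$ or $\Z^2$. These noncommutative results exhibit some multipliers, but do not identify $\m_f$.

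In Section \ref{s:homoclinic} we find $\m_f$ for every Laplacian on every group of polynomial growth. For nilpotent $\Gamma$ the answer (Theorem \ref{t:main}) is
\begin{equation}\label{eq:main}
\m_f=\Z[\Gamma]\cap\bigl(\R[\Gamma]f^*\R[\Gamma]+I^3\bigr),
\end{equation}
where $I$ is the augmentation ideal of $\R[\Gamma]$. Finite extensions are treated in Theorem \ref{t:virtual}. On $\h$ it follows that the exponent $2$ in the theorem of \cite{GSV} can be lowered to $1$, and that the conjecture just quoted is true. Both exponents are optimal.

Section \ref{s:symbolic} deals with symbolic covers. For all these Laplacians, virtually cyclic groups excepted, we construct an equal-entropy cover of $X_f$ (Theorem \ref{t:cover}). It is the full $d$-shift whenever the walk cannot return to its starting point, as in the example of \cite{GSV}. We then consider an arbitrary $f$ of finite entropy on a polycyclic-by-finite group, and show that for $\log N>\ent(\alpha_f)$ the full $N$-shift covers $X_f$ \emph{if and only if} $\Delta^1(X_f)$ is dense (Theorem \ref{t:full}). This equivalence can fail when $\log N=\ent(\alpha_f)$.

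\subsection{Notation}
All function spaces are real, $\N=\{0,1,2,\dots\}$, and $|\gamma|$ is the word length. We put $(g,h)=\sum_\gamma g_\gamma h(\gamma)$ and write $g\perp h$ if this sum vanishes. An element $g$ is \emph{rapidly decreasing} if $\sum_\gamma|g_\gamma||\gamma|^k<\infty$ for all $k$. The letter $C$ denotes positive constants which may change from line to line.

\subsection{Random walks}
A probability measure $\mu$ on $\Gamma$ is \emph{admissible} if it is rapidly decreasing and its support generates $\Gamma$ as a group. Inside an expectation, $s$ is a random element with law $\mu$, and $w_n$ is a product of $n$ independent copies of $s$. A function $h$ is \emph{harmonic} if $\E h(\gamma s)=h(\gamma)$ for all $\gamma$.

\begin{lemm}\label{l:injective}
If $\mu$ is admissible and $\Lambda\subset\Gamma$ is a subgroup of infinite index, then $u\mapsto u(1-\mu)$ is injective on $\ell^2(\Lambda\backslash\Gamma)$.
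\end{lemm}

\begin{proof}
If $u=u\mu$, strict convexity of the norm gives $us=u$ for every $s\in\supp\mu$. So $u$ is constant, and hence zero.
\end{proof}

\subsection{Free nilpotent groups}\label{ss:free}
The following is a universal version of the measure $(x+y)/2$ on $\h$. Let $\F$ be the free nilpotent group of class $c\ge2$ on generators $x_0,\dots,x_m$, where $m\ge1$. Let $\ell\colon\F\to\Z$ be the homomorphism with $\ell(x_i)=1$ for all $i$, and let $\F_0=\ker\ell$. We call an admissible measure $\mu$ on $\F$ \emph{directed} if
\[
\{x_0,\dots,x_m\}\subset\supp\mu\subset\ell^{-1}(1).
\]

Fix such a measure. The group $\F$ is a lattice in a simply connected Lie group $G$ whose Lie algebra $\g$ is free nilpotent on the span $V'$ of the elements $\log x_i$. Extend $\ell$ to $G$ and to $\g$. Then $\F_0$ is a cocompact lattice in the kernel $G_0$ of $\ell\colon G\to\R$. Let $X\in V'$ be congruent to $\E\log s$ modulo $[\g,\g]$, and put $V=V'\cap\ker\ell$. Then $\ell(X)=1$ and $V'=V\oplus\R X$. By freeness,
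\[
\g=\bigoplus\nolimits_{1\le i+j\le c}\g_{i,j},
\]
where $\g_{i,j}$ is spanned by the brackets with $i$ entries from $V$ and $j$ entries equal to $X$. The Lie algebra of $G_0$ is the sum of the terms with $i\ge1$. For $r,\tau>0$, multiplication by $r^i\tau^j$ on $\g_{i,j}$ defines an automorphism $\delta_{r,\tau}$ of $\g$ and of $G$. We put $\delta_r=\delta_{r,r^2}$.

Polynomials on $G$ are taken in exponential coordinates, and \emph{a linear coordinate on $\g_{i,j}$ is given degree $i+2j$}. Weights of this kind are familiar from the central limit theorem for walks with drift \cite{CR,BB}. We use two facts.
\begin{enumerate}
\item[(P1)] If $p$ has degree at most $k$, then $p(ab)$ is a polynomial in $(a,b)$ of total degree at most $k$. This holds because the $\delta_r$ are automorphisms.
\item[(P2)] A homogeneous polynomial $p$ of degree $1$ is a homomorphism $G\to\R$ with $\E p(s)=0$. This follows from the choice of $X$.
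\end{enumerate}

\section{Homoclinic points}\label{s:homoclinic}

For an admissible measure $\mu$ on $\Gamma$, let $\cQ_\mu$ be the space of functions which annihilate $I^3$ and all elements $a(1-\mu)b$ with $a,b\in\Gamma$. To make this explicit, put
\[
B_h(a,b)=h(ab)-h(a)-h(b)+h(1).
\]
A function $h$ annihilates $I^3$ if and only if $B_h$ is a homomorphism in each variable. In that case $h$ grows at most quadratically, and
\[
h(asb)-h(ab)=h(s)-h(1)+B_h(a,s)+B_h(s,b).
\]
Thus $h\in\cQ_\mu$ if and only if $B_h$ is a homomorphism in each variable and
\begin{equation}\label{eq:Q}
\E h(s)=h(1),\qquad \E B_h(a,s)=\E B_h(s,a)=0\quad\text{for all }a\in\Gamma.
\end{equation}

\begin{theo}\label{t:main}
Let $\Gamma$ be nilpotent, $\mu$ admissible and $g$ rapidly decreasing. Then $g\in\ell^1(\Gamma)(1-\mu)$ if and only if $g\perp\cQ_\mu$. In particular, every Laplacian $f$ on $\Gamma$ satisfies
\[
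\m_f=\Z[\Gamma]\cap\bigl(\R[\Gamma]f^*\R[\Gamma]+I^3\bigr).
\]
\end{theo}

The second assertion follows from the first, since $\cQ_\mu$ is then the annihilator of the ideal in brackets. The proof rests on an estimate which we establish in the appendix. For regularity estimates on centred walks we refer to Alexopoulos \cite{Alex}.

\begin{theo}\label{t:estimate}
Let $\mu$ be a directed measure on $\F$ and let $k\ge1$. Suppose that $g$ is rapidly decreasing, is supported on $\F_0$, and annihilates all polynomials of degree less than $k$. Then
\[
\|g\mu^n\|_1=\mathcal O(n^{-k/2}).
\]
\end{theo}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Necessity.} Let $g=u(1-\mu)$ with $u\in\ell^1(\Gamma)$, and let $h\in\cQ_\mu$. Since $g$ annihilates constants, we may assume that $h(1)=0$. Let $W$ be the quotient of $(\Gamma/[\Gamma,\Gamma])\otimes\R$ by the span of the mean of $\mu$, and let $\chi\colon\Gamma\to W$ be the natural homomorphism. Then $\E\chi(s)=0$. By \eqref{eq:Q} there is a bilinear form $\beta$ on $W$ with $B_h(a,b)=\beta(\chi(a),\chi(b))$.

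Choose a smooth function $\psi\colon W\times\R\to[0,1]$ which is supported in the unit ball and equals $1$ near the origin. Put $\Psi(v,t)=t\psi(v,t)$, and for $r\ge1$ put
\[
h_r=r^2\Psi(\chi/r,h/r^2),\qquad D_r(\gamma)=h_r(\gamma)-\E h_r(\gamma s).
\]
Each $h_r$ is bounded, $|h_r|\le|h|$, and $h_r\to h$ pointwise as $r\to\infty$. Since $h$ is harmonic, $D_r\to0$ pointwise.

We claim that $D_r$ is bounded uniformly in $r$. When $\gamma$ is replaced by $\gamma s$, the argument of $\Psi$ changes by
\[
\Bigl(\frac{\chi(s)}r,\ \frac{h(s)+\beta(\chi(\gamma),\chi(s))}{r^2}\Bigr).
\]
This vector has mean zero. If $|\chi(\gamma)|\le2r$, its second moment is at most $Cr^{-2}$, and Taylor's formula gives $|D_r(\gamma)|\le C$. If $|\chi(\gamma)|>2r$, then $|D_r(\gamma)|\le Cr^2\,\mathbb P(|\chi(s)|>r)\le C$. This proves the claim. By dominated convergence,
\begin{equation}\label{eq:cutoff}
(g,h)=\lim_{r\to\infty}(g,h_r)=\lim_{r\to\infty}(u,D_r)=0.
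\end{equation}

\emph{Sufficiency.} Neither condition changes if $\mu$ is replaced by $(1+\mu)/2$. We may therefore choose distinct elements $s_0=1,s_1,\dots,s_m$ of $\supp\mu$ which generate $\Gamma$. For $c$ large enough there is a homomorphism $\pi\colon\F\to\Gamma$ with $\pi(x_i)=s_i$. Since $\pi(x_0)=1$, every $\gamma\in\Gamma$ has a lift $\tilde\gamma$ with $\ell(\tilde\gamma)=1$ and $|\tilde\gamma|\le2|\gamma|+1$. We take $\tilde s_i=x_i$. Then $\tilde\mu=\sum_\gamma\mu_\gamma\tilde\gamma$ is directed, and we use the degrees which it defines.

Let $\mathcal P$ be the space of restrictions to $\F_0$ of polynomials of degree at most $2$. Let $\mathcal W$ be the space of functions $h$ on $\Gamma$ with $h\circ\pi|_{\F_0}\in\mathcal P$. Since $\gamma=\pi(\tilde\gamma x_0^{-1})$, the space $\mathcal W$ is finite-dimensional and its elements have polynomial growth.

We first show that every harmonic $h\in\mathcal W$ lies in $\cQ_\mu$. Let $p$ be a polynomial of degree at most $2$ which agrees with $h\circ\pi$ on $\F_0$. By (P1), $B_p(a,b)$ is a sum of products $p'(a)p''(b)$ with $p',p''$ homogeneous of degree $1$. By (P2), the $\tilde\mu$-average of $p(a\,\cdot\,)-p(a)$ does not depend on $a$. After subtracting from $p$ a multiple of $\ell$, which has degree $2$ and vanishes on $\F_0$, we may assume that $p$ is $\tilde\mu$-harmonic.

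The $\tilde\mu$-harmonic functions $p$ and $h\circ\pi$ agree on $\F_0$, and therefore at all points of $\F$ with $\ell\le0$. For $a\in\F$ the polynomial $j\mapsto p(ax_0^j)$ is thus equal to $h(\pi(a))$ for all $j\le-\ell(a)$, and so also for $j=0$. Hence $p=h\circ\pi$ on all of $\F$. The form of $B_p$ and (P2) now show that $B_h$ is a homomorphism in each variable and that \eqref{eq:Q} holds.

Suppose that $g\perp\cQ_\mu$. As a functional on $\mathcal W$, the element $g$ vanishes on the common kernel of the functionals $\gamma(1-\mu)$, $\gamma\in\Gamma$. After subtracting an element of $\R[\Gamma](1-\mu)$ we may therefore assume that $g\perp\mathcal W$.

The lift $\tilde g=\sum_\gamma g_\gamma\tilde\gamma x_0^{-1}$ is rapidly decreasing and supported on $\F_0$. As a functional on $\mathcal P$ it vanishes on the common kernel of the functionals $a-b$, where $a,b\in\F_0$ and $\pi(a)=\pi(b)$. After subtracting a finite linear combination of these we have $\tilde g\perp\mathcal P$, and still $\pi(\tilde g)=g$. Theorem \ref{t:estimate} gives
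\[
\|g\mu^n\|_1\le\|\tilde g\tilde\mu^n\|_1=\mathcal O(n^{-3/2}).
\]
So $u=\sum_{n\ge0}g\mu^n$ converges in $\ell^1(\Gamma)$, and $u(1-\mu)=g$.
\end{proof}

\subsection{Groups of polynomial growth}
Let $f^*=d(1-\mu)$ define a Laplacian on a group $\Gamma$ of polynomial growth. By Gromov's theorem, $\Gamma$ has a nilpotent subgroup $\Lambda$ of finite index. We pass to $\Lambda$ by the classical device of hitting measures.

The walk induced on the finite set $\Lambda\backslash\Gamma$ is irreducible, because a semigroup of permutations of a finite set is a group. Hence the first time $n\ge0$ with $\gamma w_n\in\Lambda$ has an exponential tail, uniformly in $\gamma$. Let $T\gamma$ be the law of $\gamma w_n$ at that time, and extend $T$ to a bounded linear map $\ell^1(\Gamma)\to\ell^1(\Lambda)$. It fixes $\ell^1(\Lambda)$ and takes finitely supported elements to rapidly decreasing ones.

\begin{theo}\label{t:virtual}
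The measure $T\mu$ is admissible on $\Lambda$, and
\[
\m_f=\{g\in\Z[\Gamma]:Tg\perp\cQ_{T\mu}\}.
\]
In particular, $(1-a)(1-a')(1-a'')\in\m_f$ for all $a,a',a''\in\Lambda$, and $\Z[\Gamma]/\m_f$ is a free abelian group of finite rank.
\end{theo}

\begin{proof}
Let $S$ be the monoid generated by $\supp\mu$. Every element of $S\cap\Lambda$ is a product of elements of $\supp T\mu$. Choose representatives of $\Lambda\backslash\Gamma$ in $S$, including $1$, and for each representative $b$ choose $b'\in S$ with $bb'\in\Lambda$. By Schreier's lemma, $\Lambda$ is generated by the elements $asb^{-1}=(asb')(bb')^{-1}$, where $a$ is a representative, $s\in\supp\mu$, and $b$ represents $\Lambda as$. Both $asb'$ and $bb'$ lie in $S\cap\Lambda$, so $T\mu$ is admissible.

We have $T(\gamma\mu)=T\gamma$ for $\gamma\notin\Lambda$, and $T(\gamma\mu)=\gamma\,T\mu$ for $\gamma\in\Lambda$. Therefore
\[
T\bigl(u(1-\mu)\bigr)=u|_\Lambda\,(1-T\mu),\qquad u\in\ell^1(\Gamma).
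\]
Let $U\gamma$ be the expected occupation measure of the walk started at $\gamma$, strictly before it reaches $\Lambda$. Then $U$ extends to a bounded operator on $\ell^1(\Gamma)$, and $g-Tg=(Ug)(1-\mu)$ for all $g$. So $\ell^1(\Gamma)(1-\mu)$ contains $\ker T$ and is mapped by $T$ onto $\ell^1(\Lambda)(1-T\mu)$. It is thus the full preimage of that space, and Theorem \ref{t:main} gives the formula for $\m_f$.

The triple products are fixed by $T$ and annihilate $\cQ_{T\mu}$. The quotient of $\Z[\Gamma]$ by the left ideal which they generate is a finitely generated abelian group. Hence so is $\Z[\Gamma]/\m_f$, which is clearly torsion-free.
\end{proof}

Among solvable and linear groups the last conclusion characterises polynomial growth.

\begin{prop}\label{p:converse}
Let $f=f^*$ be a Laplacian on a virtually solvable or linear group $\Gamma$. If $\Z[\Gamma]/\m_f$ has finite rank, then $\Gamma$ has polynomial growth.
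\end{prop}

\begin{proof}
Let $h$ be harmonic with $|h(\gamma)|\le C(1+|\gamma|)$. Put $\psi_r(\gamma)=\max(0,1-|\gamma|/r)$ and $h_r=h\psi_r$. Then
\[
h_r(\gamma)-\E h_r(\gamma s)=\E\bigl[h(\gamma s)(\psi_r(\gamma)-\psi_r(\gamma s))\bigr]
\]
is uniformly bounded and tends to zero pointwise. As in \eqref{eq:cutoff}, $h$ annihilates $\m_f$. So the harmonic functions of at most linear growth form a finite-dimensional space. For a symmetric, finitely supported measure generating a virtually solvable or linear group, this forces the group to be virtually nilpotent \cite[Theorem 1.4 and Corollary 1.5]{MY}.
\end{proof}

\subsection{Examples}
We return to $\h$. The centre of $\Z[\h]$ is $\Z[z^{\pm1}]$.

\begin{exam}\label{e:directed}
Let $f^*=2-x-y$. The two-sided ideal generated by $f^*$ contains $f^*x-xf^*=(z-1)yx$. By \eqref{eq:main}, $\m_f$ is the kernel of the ring homomorphism
\[
\Z[\h]\longrightarrow\Z[t]/(t^3),\qquad x\mapsto1+t,\quad y\mapsto1-t,\quad z\mapsto1.
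\]
The central multipliers are exactly the multiples of $1-z$. This corrects the remark preceding \cite[Theorem 4.2]{GSV}, according to which one factor $1-z^{-1}$ does not suffice.

Here $\h=\F$ with $m=1$ and $c=2$, the measure $\mu=(x+y)/2$ is directed, and the central coordinate has degree $3$. So $(1-z)^j$ annihilates the polynomials of degree less than $3j$. By the $q$-binomial theorem, Theorem \ref{t:estimate} gives the upper bound in
\begin{equation}\label{eq:qbinom}
\sum_{k=0}^n\biggl\|(1-q)^j\qbinom nk\biggr\|_1\asymp2^nn^{-3j/2}\qquad(j\ge1\text{ fixed}).
\end{equation}
For the lower bound, recall that the normalised coefficients of $\qbinom nk$ form a distribution of variance $k(n-k)(n+1)/12\le n^3/24$. At $q=\exp(in^{-3/2})$ the modulus of $\qbinom nk$ is therefore at least $\frac12\binom nk$, while $|1-q|\asymp n^{-3/2}$. For $j=2$, \eqref{eq:qbinom} replaces the bound $\mathcal O(2^nn^{-2}\log^2n)$ of \cite[Theorem 4.3]{GSV} by the exact order $2^nn^{-3}$.
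\end{exam}

\begin{exam}
Let $f=4-x-x^{-1}-y-y^{-1}$. Since $f\in I^2$, we get $\m_f=\Z[\h]\cap(\R f+I^3)$. As $1-z\in I^2$, both $(1-x)(1-z)$ and $(1-z)^2$ are multipliers. On the other hand, $\cQ_\mu$ contains the constants and the function $x^ky^lz^n\mapsto n$. A central multiplier $p(z)$ must therefore satisfy $p(1)=p'(1)=0$. So the central multipliers are exactly the multiples of $(1-z)^2$.
\end{exam}

\section{Symbolic covers}\label{s:symbolic}

Put $\Sigma_N=\{0,\dots,N-1\}^\Gamma$. A subshift $\Sigma\subset\Sigma_N$ is a \emph{symbolic cover} of $X_f$ if it admits a continuous equivariant map onto $X_f$. All groups in this section are amenable. Topological entropy is denoted by $\ent$, and is computed from the coordinates in a right F\o lner sequence. If $u\in\ell^1(\Gamma)$ and $uf^*\in\Z[\Gamma]$, the \emph{coding map}
\[
\xi_u\colon\ell^\infty(\Gamma,\Z)\longrightarrow X_f,\qquad\xi_u(v)=\eta(vu),
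\]
is an equivariant homomorphism. On bounded sets it is continuous for pointwise convergence.

\subsection{An equal-entropy cover for Laplacians}
For a Laplacian $f$ with $f^*=d(1-\mu)$ we set
\[
\Sigma(f)=\{v\in\N^\Gamma:\text{there is no nonzero }h\in\N[\Gamma]\text{ with }hf^*\le v\}.
\]
Each $h$ imposes a condition on finitely many coordinates, and $h=\gamma$ gives $v_\gamma<d$. So $\Sigma(f)$ is a subshift of $\Sigma_d$. It is an infinite-volume version of the superstable configurations of sandpile theory (cf.\ \cite{GK}). As in \cite{SV,GSV}, we reach it by toppling.

\begin{theo}\label{t:cover}
Let $f$ be a Laplacian on a group $\Gamma$ of polynomial growth which is not virtually cyclic. Then $\Delta^1(X_f)$ is dense in $X_f$, the subshift $\Sigma(f)$ is a symbolic cover of $X_f$, and
\[
\ent(\Sigma(f))=\ent(\alpha_f)=\log d-\sum_{n\ge1}\frac{(\mu^n)_1}n.
\]
If $(\mu^n)_1=0$ for all $n\ge1$, then $\Sigma(f)$ is the full shift $\Sigma_d$.
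\end{theo}

For $\Gamma=\Z$ the density fails, since $X_f$ then has a circle with trivial action as a quotient.

\begin{lemm}\label{l:coding}
Under the hypotheses of Theorem \ref{t:cover} there is $u\in\ell^1(\Gamma)$ such that $uf^*=f^*u\in\Z[\Gamma]$ and $\xi_u(\N[\Gamma])$ is dense in $X_f$.
\end{lemm}

\begin{proof}
Choose a torsion-free nilpotent normal subgroup $\Lambda$ of finite index, and a nontrivial element of its centre. Let $z_1,\dots,z_k$ be the conjugates of this element in $\Gamma$. They commute, so $g=\prod_i(1-z_i)^3$ is central in $\Z[\Gamma]$. By Theorem \ref{t:virtual}, $g=uf^*$ with $u\in\ell^1(\Gamma)$. Since $(f^*u-g)f^*=0$, Lemma \ref{l:injective} gives $f^*u=g$.

If $a\in\Gamma$ has infinite order, then $1-a$ acts injectively on $\Z[\Gamma]/\Z[\Gamma]f$. To see this, let $(1-a)h=h'f$. The image of $h'$ in $\Z[\langle a\rangle\backslash\Gamma]$ is killed by $f$. As $\langle a\rangle$ has infinite index, this image vanishes by Lemma \ref{l:injective}. Hence $h'=(1-a)h''$ with $h''\in\Z[\Gamma]$, and $h=h''f$ because $1-a$ is not a zero divisor. By duality, $X_fg=gX_f=X_f$.

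If $\bx\in X_f$ and $w\in[0,1)^\Gamma$ is its lift, then $v=wf^*$ has integer entries between $-d$ and $d$, and $\xi_u(v)=\bx g$. Thus $\xi_u(\{-d,\dots,d\}^\Gamma)=X_f$. Adding a constant configuration gives $\xi_u(\{0,\dots,2d\}^\Gamma)=X_f$. The finitely supported configurations are dense in this full shift, and the lemma follows.
\end{proof}

\begin{lemm}\label{l:toppling}
Let $f$ be a Laplacian on a group which is not virtually cyclic. For every $v\in\N[\Gamma]$ there is $h\in\N[\Gamma]$ with $v-hf^*\in\Sigma(f)$.
\end{lemm}

\begin{proof}
It suffices to bound $\|h\|_1$ over all $h\in\N[\Gamma]$ with $hf^*\le v$, since such an $h$ of maximal norm has the required property. For these $h$,
\[
\mathcal E(h)\coloneqq\frac d2\sum_s\mu_s\|h-hs\|_2^2=(hf^*,h)\le\|v\|_1\|h\|_\infty.
\]
The growth of $\Gamma$ is at least quadratic, so the Sobolev inequality $\|h\|_2\le C\sum_s\mu_s\|h-hs\|_1$ holds for finitely supported functions \cite{CS}. As $h$ is integer-valued, it gives $\|h\|_2\le C\mathcal E(h)$.

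Let $B\subset\Gamma$ be finite and nonempty. Comparing $h_\gamma$ with the average of $h$ over $\gamma B$ gives
\[
\|h\|_\infty\le|B|^{-1/2}\|h\|_2+C_B\,\mathcal E(h)^{1/2}.
\]
For $|B|$ large these inequalities yield $\mathcal E(h)\le\frac12\mathcal E(h)+C_B\|v\|_1\mathcal E(h)^{1/2}$. So $\mathcal E(h)$ is bounded, and so is $\|h\|_1\le\|h\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cover}]
Take $u$ from Lemma \ref{l:coding}. The dense set $\xi_u(\N[\Gamma])$ consists of summable homoclinic points. Since $\xi_u$ vanishes on $\Z[\Gamma]f^*$, Lemma \ref{l:toppling} shows that this set lies in the compact set $\xi_u(\Sigma(f))$. Hence $\xi_u(\Sigma(f))=X_f$ and $\ent(\alpha_f)\le\ent(\Sigma(f))$.

Let $F\subset\Gamma$ be finite. Suppose that $v,v'\in\Sigma(f)$ and that $v-v'=hf^*$ on $F$, where $h\in\Z[\Gamma]$ is supported in $F$. Let $h^+$ be the positive part of $h$. Where $h_\gamma>0$ we have $(h^+f^*)_\gamma\le(hf^*)_\gamma\le v_\gamma$, and elsewhere $(h^+f^*)_\gamma\le0$. So $h^+f^*\le v$, which forces $h^+=0$. By symmetry $h=0$.

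The matrix $\mu_F=(\mu_{a^{-1}b})_{a,b\in F}$ has spectral radius less than $1$, because the walk leaves $F$ almost surely. We have just seen that distinct restrictions of $\Sigma(f)$ to $F$ are distinct modulo the lattice $\Z^Fd(1-\mu_F)$. Their number is therefore at most
\[
\det\bigl(d(1-\mu_F)\bigr)=d^{|F|}\exp\Bigl(-\sum_{n\ge1}\frac{\operatorname{tr}\mu_F^n}n\Bigr).
\]
Along a F\o lner sequence, $\operatorname{tr}\mu_F^n/|F|\to(\mu^n)_1$. Fatou's lemma gives
\[
\ent(\Sigma(f))\le\log d-\sum_{n\ge1}(\mu^n)_1/n.
\]

Since $f$ acts injectively on $\ell^2(\Gamma)$, the theorem of Li and Thom \cite{LT} identifies $\ent(\alpha_f)$ with the logarithm of the Fuglede--Kadison determinant of $f$. This determinant is upper semicontinuous in the operator norm, and
\[
\log\det\bigl(d(1-r\mu^*)\bigr)=\log d-\sum_{n\ge1}r^n(\mu^n)_1/n,\qquad 0<r<1.
\]
Letting $r\to1$ we get $\ent(\alpha_f)\ge\log d-\sum_{n\ge1}(\mu^n)_1/n$. So all three quantities are equal.

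Finally, suppose that $(\mu^n)_1=0$ for all $n\ge1$, and let $0\ne h\in\N[\Gamma]$. Some $\gamma\in\supp h$ has $(h\mu)_\gamma=0$, since otherwise the finite set $\supp h$ would contain a closed path of the walk. Then $(hf^*)_\gamma\ge d$. Hence $\Sigma(f)=\Sigma_d$.
\end{proof}

\begin{rema}
Theorem \ref{t:cover} also holds if $\Gamma$ is amenable, is not virtually cyclic, has a central element $z$ of infinite order, and is generated by $\supp\mu$ as a semigroup. For symmetric $\mu$ the density assertion is, in the transient case, that of \cite{LiS}. To see the claim, put $\nu=(1+\mu)/2$. Some power of $\nu$ has the form $\varepsilon\frac{1+z}2+(1-\varepsilon)\nu'$, with $\varepsilon>0$ and $\nu'$ a probability measure. The binomial theorem and the bound $\|(1-z)(\frac{1+z}2)^j\|_1=\mathcal O(j^{-1/2})$ give $\|(1-z)\nu^n\|_1=\mathcal O(n^{-1/2})$. Taking cubes shows that $(1-z)^3$ is a central multiplier, and the proofs above apply with $g=(1-z)^3$.
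\end{rema}

\subsection{Covers by full shifts}
We now drop the assumption that $f$ is a Laplacian.

\begin{theo}\label{t:full}
Let $\Gamma$ be polycyclic-by-finite, and let $f\in\Z[\Gamma]$ satisfy $\ent(\alpha_f)<\infty$. The following are equivalent.
\begin{enumerate}
\item $\Delta^1(X_f)$ is dense in $X_f$;
\item some full shift is a symbolic cover of $X_f$;
\item $\Sigma_N$ is a symbolic cover of $X_f$ whenever $\log N>\ent(\alpha_f)$.
\end{enumerate}
\end{theo}

For free abelian groups, (1) holds for the atoral polynomials of \cite{LSV}. The step to (3) is in the spirit of Boyle's lower entropy factor theorem \cite{Boyle}. We shall use three known facts about a polycyclic-by-finite group $\Gamma$. Call an element of $\Z[\Gamma]$ \emph{regular} if it is not a zero divisor.
\begin{enumerate}
\item[(a)] If $\ent(\alpha_f)<\infty$, then $f$ is regular. Left and right multiplication by a regular element are injective on $\ell^2(\Gamma)$ (\cite[Section 4]{CL}, \cite{Elek}).
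\item[(b)] The ring $\Z[\Gamma]$ is noetherian and semiprime. By Goldie's theorem, for $g\in\Z[\Gamma]$ and regular $f$ there are $e,b\in\Z[\Gamma]$ with $e$ regular and $eg=bf^*$ (see \cite{Passman}).
\item[(c)] The group $\Gamma$ is residually finite. It has a right F\o lner sequence $(F_n)$ in which each $F_n$ is a fundamental domain of a normal subgroup $\Lambda_n$ of finite index (Weiss; see \cite[Corollary 5.6]{DS}).
\end{enumerate}

The next lemma replaces the central multiplier of Lemma \ref{l:coding} by the Ore condition (b).

\begin{lemm}\label{l:ore}
Assume condition \textup{(1)} of Theorem \ref{t:full}. There are $u_1,\dots,u_k\in\ell^1(\Gamma)$ with $u_jf^*\in\Z[\Gamma]$, and a finite set $A\subset\Z^k$, such that the map $\xi(v_1,\dots,v_k)=\sum_j\xi_{u_j}(v_j)$ sends $A^\Gamma$ onto $X_f$.
\end{lemm}

\begin{proof}
Let $u_1f^*,\dots,u_kf^*$ generate the left ideal $\m_f$. By (a) and (b) there are regular elements $e_j$ with $b_j\coloneqq e_ju_j\in\Z[\Gamma]$. Consider the closed subgroup $Y=\sum_jX_{e_j^*}b_j$ of $\T^\Gamma$. If $\bx\in X_{e_j^*}$ has lift $w\in[0,1)^\Gamma$, then $we_j$ is integer-valued and bounded by $\|e_j\|_1$, and $\xi_{u_j}(we_j)=\bx b_j$. So $Y\subset\xi(A^\Gamma)\subset X_f$ for a suitable finite set $A$.

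Let $h\in\Z[\Gamma]$ annihilate $Y$. Then $hb_j^*\in\Z[\Gamma]e_j^*$, that is, $e_ju_jh^*\in e_j\Z[\Gamma]$. By (a), $u_jh^*\in\Z[\Gamma]$ for all $j$. In view of \eqref{eq:iso}, $h$ annihilates $\Delta^1(X_f)$, and hence $X_f$. Therefore $Y=X_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:full}]
(1)$\Rightarrow$(3). Take $\xi$ and $A$ from Lemma \ref{l:ore}. For finite $F\subset\Gamma$ we extend the elements of $A^F$ by zero. Put $\kappa=1/(2\|f\|_1)$. A summable homoclinic point all of whose coordinates are within $\kappa$ of $0$ is zero, because its smallest lift $w\in\ell^1(\Gamma)$ satisfies $wf^*=0$.

Since the $u_j$ are summable, there is a finite set $E\ni1$, independent of $F$, such that any two points of $\xi(A^F)$ are within $\kappa$ of each other at all coordinates outside $FE$. Distinct points of $\xi(A^F)$ are therefore $\kappa$-separated at some coordinate in $FE$. As $|F_nE|/|F_n|\to1$,
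\[
\limsup_{n\to\infty}|F_n|^{-1}\log|\xi(A^{F_n})|\le\ent(\alpha_f).
\]
Choose $\varepsilon>0$ with $\ent(\alpha_f)<(1-\varepsilon)\log N$. For large $n$ the set $F=F_n$ satisfies $|\xi(A^F)|\le N^{(1-\varepsilon)|F|}$. Put $\Lambda=\Lambda_n$.

We next choose markers. Independently for each element of $\Gamma/\Lambda$, give it the mark $0$ or the mark $1$, each with probability $\varepsilon/4$, and otherwise leave it unmarked. With probability at least $1/2$ there are at most $\varepsilon|F|$ marks. For each $q\ne1$ in $\Gamma/\Lambda$ there are at least $|F|/3$ disjoint pairs $\{p,qp\}$. The probability that for some $q$ none of these pairs carries two different marks is at most $|F|(1-\varepsilon^2/8)^{|F|/3}$. For large $n$ we can thus fix a marking with at most $\varepsilon|F|$ marks which conflicts with each of its nontrivial translates.

Let $Y\subset\Sigma_N$ consist of the configurations which take the prescribed value on every marked coset. This set is closed and $\Lambda$-invariant, and $\gamma Y\cap Y=\varnothing$ for $\gamma\notin\Lambda$. Its set $Y_F$ of restrictions to $F$ has at least $N^{(1-\varepsilon)|F|}$ elements, and the patterns on the tiles $\lambda F$, $\lambda\in\Lambda$, can be chosen independently.

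Choose a map $Y_F\to A^F$ whose composition with $\xi$ has image $\xi(A^F)$. Applying it on every tile gives a continuous $\Lambda$-equivariant map $\beta\colon Y\to A^\Gamma$. Since $\xi(v)=\sum_{\lambda\in\Lambda}\xi(v|_{\lambda F})$, we have $\xi(\beta(Y))=\xi(A^\Gamma)=X_f$. The finitely many translates of $Y$ are disjoint, so $\beta$ extends to a continuous $\Gamma$-equivariant map on their union. This map is a sliding block code, and it extends to $\Sigma_N$ by defining its local rule arbitrarily on the remaining patterns. Then $\xi\circ\beta$ maps $\Sigma_N$ onto $X_f$.

The implication (3)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(1). Let $\pi\colon\Sigma_N\to X_f$ be continuous, equivariant and onto. As $\Sigma_N$ is zero-dimensional, $a\mapsto\pi(a)_1$ has a continuous real lift $\varphi$. Put $w(a)_\gamma=\varphi(\gamma^{-1}a)$, so that $\eta(w(a))=\pi(a)$. The continuous function $a\mapsto(w(a)f^*)_1$ is integer-valued. Hence there is a finite set $E\ni1$ such that $(w(a)f^*)_\gamma$ depends only on $a|_{\gamma E}$.

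Fix $a\in\Sigma_N$ with finite support $K$, and put $D=w(a)-w(0)$. We claim that $D\in\ell^1(\Gamma)$. This will prove (1), since the points $\eta(D)=\pi(a)-\pi(0)$ are dense in $X_f$.

Choose a subgroup $\Lambda$ of finite index such that no set $\gamma E$ meets two of the sets $\lambda K$, $\lambda\in\Lambda$. For $\omega\in\{0,1\}^\Lambda$ put
\[
\Phi(\omega)=w\Bigl(\sum\nolimits_\lambda\omega_\lambda\,\lambda a\Bigr)-w(0).
\]
The map $\Phi$ is $\Lambda$-equivariant, and its coordinates are continuous and bounded by $2\|\varphi\|_\infty$. By the choice of $\Lambda$,
\begin{equation}\label{eq:linear}
\Phi(\omega)f^*=\sum\nolimits_\lambda\omega_\lambda\,\lambda Df^*,
\end{equation}
where $Df^*$ has finite support. For finite $S\subset\Lambda$ consider the Walsh coefficient
\[
\widehat\Phi(S)=\int\Phi(\omega)\prod\nolimits_{\lambda\in S}(-1)^{\omega_\lambda}\,d\omega
\]
with respect to the uniform product measure. Equivariance gives $\widehat\Phi(S)_{\lambda^{-1}\gamma}=\widehat\Phi(\lambda S)_\gamma$. If $S\ne\varnothing$, the map $\lambda\mapsto\lambda S$ is at most $|S|$-to-one. Bessel's inequality, applied for one $\gamma$ in each coset, then shows that $\widehat\Phi(S)\in\ell^2(\Gamma)$. For $|S|\ge2$, \eqref{eq:linear} gives $\widehat\Phi(S)f^*=0$, so $\widehat\Phi(S)=0$ by (a).

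It follows that the change in $\Phi(\omega)_\gamma$ caused by switching $\omega_\lambda$ from $0$ to $1$ is almost everywhere constant. By continuity it is constant, and at $\omega=0$ it equals $D_{\lambda^{-1}\gamma}$. Thus $|\sum_{\lambda\in S}D_{\lambda^{-1}\gamma}|\le2\|\varphi\|_\infty$ for all finite $S\subset\Lambda$ and all $\gamma$. So $D$ is summable on each of the finitely many cosets $\Lambda\gamma$.
\end{proof}

If $\log N<\ent(\alpha_f)$, then $\Sigma_N$ cannot cover $X_f$. When equality holds, Theorem \ref{t:cover} supplies many cases in which it does. The strict inequality in Theorem \ref{t:full} is nevertheless needed, even for expansive actions of abelian groups.

\begin{exam}
Let $\Gamma=\Z\times\{1,a\}$ with $a^2=1$, and let $f=5-4a$. Then $X_f\cong(\Z/9\Z)^\Z$, with $\Z$ acting by the shift and $a$ acting by $-1$. Thus $\Delta^1(X_f)$ is dense and $\ent(\alpha_f)=\log3$. As a $\Z$-system, $\Sigma_3$ is also a full $9$-shift. A factor map $\Sigma_3\to X_f$ would therefore be finite-to-one, by Hedlund's theorem on surjective cellular automata. But it would send the infinitely many fixed points of $a$ in $\Sigma_3$ to $0$, the only fixed point of $a$ in $X_f$. So $\Sigma_3$ does not cover $X_f$.
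\end{exam}

\section*{Appendix}
\setcounter{theo}{0}\setcounter{equation}{0}
\renewcommand{\thetheo}{A.\arabic{theo}}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{The proof of Theorem \ref{t:estimate}}
We use the notation of Subsection \ref{ss:free}. The plan is to show that $\mu^n$ is almost invariant under the elements of $\F_0$ in a small multiple of the ball of radius $\sqrt n$, and then to smooth it with a bump function on that ball.

By \cite{HS} there is a continuous function $\sigma\colon G\to[0,\infty)$, vanishing only at $1$, with
\[
\sigma(a^{-1})=\sigma(a),\qquad\sigma(ab)\le\sigma(a)+\sigma(b),\qquad\sigma(\delta_ra)=r\sigma(a).
\]
By homogeneity, $\sigma(\exp Z)$ is comparable to $\max_{i,j}|Z_{i,j}|^{1/(i+2j)}$.

The automorphism $\delta_r$ multiplies the Haar measure of $G_0$ by $r^Q$, where $Q=\sum_{i\ge1,\,j\ge0}(i+2j)\dim\g_{i,j}$. Fix a bounded fundamental domain $D\ni1$, so that $G_0$ is the disjoint union of the sets $\gamma D$, $\gamma\in\F_0$. Comparing volumes gives
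\begin{equation}\label{eq:count}
\begin{aligned}
|\{\gamma\in\F_0:\sigma(a^{-1}\gamma)\le r\}|&\le Cr^Q&&(a\in G_0,\ r\ge1),\\
|\{\gamma\in\F_0:\sigma(\gamma)\le r\}|&\ge C^{-1}r^Q&&(r>0).
\end{aligned}
\end{equation}

\begin{lemm}\label{l:moments}
For every $j\ge1$ we have $\E\sigma(w_n)^j=\mathcal O(n^{j/2})$.
\end{lemm}

\begin{proof}
Put $Pp(a)=\E p(as)$. By (P1) and (P2), the operator $P-1$ lowers the degree of a polynomial by at least $2$. If $p$ has degree $k$, then
\[
\E p(w_n)=\sum_{i\le k/2}\binom ni\bigl((P-1)^ip\bigr)(1)=\mathcal O(n^{k/2}).
\]
Apply this to the even powers of the coordinates.
\end{proof}

Put $\varepsilon_n=\max_i\|x_i\mu^n-\mu^{n+1}\|_1$. The next lemma is a discrete relative of H\"ormander's commutator argument \cite{Hormander}. We repeatedly use that $\|h\mu^n\|_1$ is nonincreasing in $n$ for every $h\in\ell^1(\F)$.

\begin{lemm}\label{l:invariance}
There is a constant $C$ such that $\|(\gamma-1)\mu^n\|_1\le C\varepsilon_n\sigma(\gamma)$ for all $\gamma\in\F_0$ and $n\ge1$.
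\end{lemm}

\begin{proof}
We first show that for each $\gamma\in\F_0$ there is $C_\gamma$ with
\begin{equation}\label{eq:fixed}
\|(\gamma-1)\mu^n\|_1\le C_\gamma\varepsilon_n\quad\text{for all }n.
\end{equation}
The elements of $\F_0$ with this property form a subgroup $H$, which contains every $x_i^{-1}x_0$. Moreover
\[
\|(x_0^{-1}\gamma x_0-1)\mu^n\|_1=\|(\gamma-1)x_0\mu^n\|_1\le2\varepsilon_n+\|(\gamma-1)\mu^{n+1}\|_1,
\]
so $x_0^{-1}Hx_0\subset H$. Ascending chains of subgroups of $\F$ stabilise, so this inclusion is an equality. Hence $\F=H\langle x_0\rangle$ and $H=\F_0$.

Now fix $n$ and put
\[
K=\sup_{1\ne\gamma\in\F_0}\|(\gamma-1)\mu^n\|_1/\sigma(\gamma),
\]
which is finite because $\F_0$ is discrete. Let $G_-$ be the set of $a\in G$ for which $\ell(a)$ is a nonpositive integer. For $a\in G_-$ let $[a]$ be the element of $\F$ with $a\in[a]D$, and put
\[
\Pi(a)=[a]\,\mu^{n-\ell(a)}.
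\]
We claim the following for $a,b\in G_-$, with constants independent of $n$:
\begin{align}
\|\Pi(a)-\Pi(b)\|_1&\le K(\sigma(a^{-1}b)+C)&&\text{if }\ell(a)=\ell(b),\label{eq:level}\\
\|\Pi(ae^Y)-\Pi(a)\|_1&\le C\varepsilon_n(1+|Y|)&&\text{if }Y\in V,\label{eq:Y}\\
\|\Pi(ae^{\tau X})-\Pi(a)\|_1&\le CK\sqrt\tau&&\text{if }\tau\in\N,\ \ell(a)+\tau\le0.\label{eq:X}
\end{align}
Inequality \eqref{eq:level} follows from the definition of $K$, applied to $[a]^{-1}[b]$. If $|Y|\le1$, then $[a]^{-1}[ae^Y]$ lies in a fixed finite subset of $\F_0$, and \eqref{eq:Y} follows from \eqref{eq:fixed}. For general $Y$ we subdivide. For \eqref{eq:X} with $\tau\ge1$ note that $\Pi(a)=\E\,\Pi([a]w_\tau)$. By \eqref{eq:level}, the left side of \eqref{eq:X} is at most $K(\E\sigma(w_\tau)+\sigma(e^{\tau X})+C)$, and Lemma \ref{l:moments} applies.

Consider the compact symmetric set
\[
\Omega=\{e^{-jX}e^Ye^{jX}:j\in\{0,\dots,c\},\ Y\in V,\ |Y|\le1\}.
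\]
By a Vandermonde argument, the spaces $\operatorname{Ad}(e^{-jX})V$, $0\le j\le c$, span $\sum_j(\operatorname{ad}X)^jV$. This space generates the Lie algebra of $G_0$, so $\Omega$ generates $G_0$. Choose $M$ such that the box $B=\{\exp Z\in G_0:|Z_{i,j}|\le M\text{ for all }i,j\}$ contains $G_0\cap\{\sigma\le1\}$. By Baire's theorem, $B\subset\Omega^L$ for some $L$.

Let $0<\theta<1$, and let $\gamma\in\F_0$ satisfy $\rho\coloneqq\sigma(\gamma)\ge1/\theta$. Put $\tau=\lceil\theta^2\rho^2\rceil\le2\theta^2\rho^2$ and $r=\theta^{-2c}\rho$. For $i\ge1$ and $j\le c$ we have $r^i\tau^j\ge\rho^{i+2j}$. Therefore
\[
\gamma\in\delta_\rho B\subset\delta_{r,\tau}B\subset(\delta_{r,\tau}\Omega)^L.
\]
So $\gamma$ is a product of $L$ elements $e^{-j\tau X}e^{rY}e^{j\tau X}$ with $0\le j\le c$ and $|Y|\le1$. All partial products of these $3L$ exponentials lie in $G_-$. By \eqref{eq:Y} and \eqref{eq:X},
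\[
\|(\gamma-1)\mu^n\|_1=\|\Pi(\gamma)-\Pi(1)\|_1\le C(\theta^{-2c}\varepsilon_n+\theta K)\rho,
\]
where $C$ depends on neither $\theta$ nor $n$. Fix $\theta$ with $C\theta\le1/2$. The finitely many $\gamma\in\F_0$ with $\sigma(\gamma)<1/\theta$ are covered by \eqref{eq:fixed}. We obtain $K\le C\varepsilon_n+K/2$, which proves the lemma.
\end{proof}

We bound $\varepsilon_n$ by an entropy increment, as in \cite{BDKY}. Lemma \ref{l:invariance} also provides a lower bound for the entropy, which prevents a logarithmic loss.

\begin{lemm}\label{l:entropy}
We have $\varepsilon_n=\mathcal O(n^{-1/2})$.
\end{lemm}

\begin{proof}
Let $H_n$ be the Shannon entropy of $\mu^n$. By Lemma \ref{l:moments}, the integer $J=\lceil\sigma(w_n)/\sqrt n\,\rceil$ has bounded mean, and hence bounded entropy. Since $w_n$ lies in a fixed coset of $\F_0$, \eqref{eq:count} shows that it takes at most $C(J\sqrt n)^Q$ values once $J$ is given. Thus
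\begin{equation}\label{eq:upper}
H_n\le\tfrac Q2\log n+C.
\end{equation}

In terms of the Kullback--Leibler divergence,
\[
\kappa_n\coloneqq H_{n+1}-H_n=\sum\nolimits_s\mu_s\operatorname{KL}(s\mu^n\,\|\,\mu^{n+1}).
\]
Right convolution by $\mu$ does not increase divergence, so $\kappa_n$ is nonincreasing. Pinsker's inequality gives $\varepsilon_n^2\le C\kappa_n$. Also $\kappa_n>0$, since otherwise Lemma \ref{l:invariance} would make $\mu^n$ invariant under the infinite group $\F_0$.

For $r>0$ let $m_r$ be the uniform probability measure on $\F_0\cap\{\sigma\le r\}$. By \eqref{eq:count} and Lemma \ref{l:invariance},
\[
\|m_r\mu^n\|_\infty\le C_1r^{-Q},\qquad\|\mu^n-m_r\mu^n\|_1\le Cr\sqrt{\kappa_n}.
\]
On the set where $\mu^n>2C_1r^{-Q}$ we have $\mu^n\le2(\mu^n-m_r\mu^n)$, so this set has $\mu^n$-measure at most $Cr\sqrt{\kappa_n}$. With $r=e^{-t}/\sqrt{\kappa_n}$ this reads
\[
\mathbb P\bigl(\log\mu^n(w_n)>\log(2C_1)+\tfrac Q2\log\kappa_n+Qt\bigr)\le Ce^{-t}.
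\]
Integration over $t\ge0$ gives $-H_n\le\frac Q2\log\kappa_n+C$. Consequently
\[
e^{2H_{n+1}/Q}-e^{2H_n/Q}\ge\tfrac2Q\,\kappa_n\,e^{2H_n/Q}\ge C^{-1},
\]
and so $H_n\ge\frac Q2\log n-C$. Together with \eqref{eq:upper} this yields $n\kappa_{2n}\le H_{2n}-H_n\le C$. Hence $\varepsilon_n^2\le C\kappa_n=\mathcal O(1/n)$.
\end{proof}

Fix a smooth function $\phi\colon G_0\to[0,1]$ which equals $1$ where $\sigma\le1/2$ and vanishes where $\sigma\ge1$. For $r\ge1$ define a probability measure on $\F_0$ by
\[
\nu_r(\gamma)=\phi(\delta_r^{-1}\gamma)/M_r,\qquad M_r=\sum\nolimits_{\gamma\in\F_0}\phi(\delta_r^{-1}\gamma)\ge C^{-1}r^Q.
\]

\begin{lemm}\label{l:smooth}
Let $g$ and $k$ be as in Theorem \ref{t:estimate}. There are constants $A,C$ such that
\[
\|gw\nu_r\|_1\le Cr^{-k}(1+\sigma(w)/r)^A\qquad(w\in\F,\ r\ge1).
\]
\end{lemm}

\begin{proof}
Define $\Theta\colon G_0\to\ell^1(\F_0)$ by $\Theta(a)_\gamma=\phi(a^{-1}\delta_r^{-1}\gamma)/M_r$. Then $\Theta(\delta_r^{-1}b)=b\nu_r$ for $b\in\F_0$. Applying a left-invariant vector field to $\Theta$ replaces $\phi$ by another smooth function supported in $\{\sigma\le1\}$. By \eqref{eq:count}, each iterated left-invariant derivative of $\Theta$ is therefore bounded, uniformly in $a$ and $r$.

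Put $W=\delta_r^{-1}w$ and $\Theta_W(a)=\Theta(W^{-1}aW)$. Coordinate vector fields are combinations of left-invariant ones with polynomial coefficients. In exponential coordinates, conjugation by $W$ is a linear map whose entries are polynomials in $W$. So the partial derivatives of $\Theta_W$ of order at most $k$ have norm at most $C(1+\sigma(W))^A(1+\sigma(a))^A$. Here and below the exponent $A$ may increase from line to line.

Expand $\Theta_W$ at the identity by Taylor's formula, with a remainder of order $k$. We have $|\log a|\le C\sigma(a)(1+\sigma(a))^A$, and each monomial of weighted degree at least $k$ is bounded by $C\sigma(a)^k(1+\sigma(a))^A$. Moving these monomials into the remainder, we obtain an $\ell^1$-valued polynomial $p$ of weighted degree less than $k$ with
\[
\|\Theta_W(a)-p(a)\|_1\le C(1+\sigma(W))^A\sigma(a)^k(1+\sigma(a))^A.
\]
Now $w^{-1}gw\nu_r=\sum_bg_b\,\Theta_W(\delta_r^{-1}b)$, and $g$ annihilates $p\circ\delta_r^{-1}$. Hence
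\[
\|gw\nu_r\|_1\le Cr^{-k}(1+\sigma(w)/r)^A\sum\nolimits_b|g_b|(1+\sigma(b))^{A+k}.
\]
The last sum is finite, because $\sigma(b)\le C|b|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:estimate}]
Let $\theta>0$ and $r=\theta\sqrt n$, with $n$ so large that $r\ge1$. By Lemmas \ref{l:invariance} and \ref{l:entropy}, $\|(1-\nu_r)\mu^n\|_1\le C\theta$ with $C$ independent of $\theta$. Fix $\theta$ so that $C\theta\le2^{-k/2-1}$. By Lemmas \ref{l:smooth} and \ref{l:moments},
\[
\|g\mu^n\nu_r\|_1\le\E\|gw_n\nu_r\|_1\le Cn^{-k/2}.
\]
The identity $g\mu^{2n}=g\mu^n\nu_r\mu^n+g\mu^n(1-\nu_r)\mu^n$ now gives
\[
\|g\mu^{2n}\|_1\le Cn^{-k/2}+2^{-k/2-1}\|g\mu^n\|_1.
\]
So $a_n=n^{k/2}\|g\mu^n\|_1$ satisfies $a_{2n}\le C+a_n/2$ for large $n$, and is bounded along the powers of $2$. Since $\|g\mu^n\|_1$ is nonincreasing, the whole sequence $(a_n)$ is bounded.
\end{proof}

\subsection*{Remark}
Two questions remain open here. We do not know whether Proposition \ref{p:converse} holds for all finitely generated groups. Nor do we have a general criterion for $\Sigma_N$ to cover $X_f$ in the borderline case $\ent(\alpha_f)=\log N$.

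\begin{thebibliography}{99}

\bibitem{Alex} G.~K. Alexopoulos, \emph{Random walks on discrete groups of polynomial volume growth}, Ann. Probab. \textbf{30} (2002), 723--801.

\bibitem{BB} T. B\'enard and E. Breuillard, \emph{The central limit theorem on nilpotent Lie groups}, arXiv:2302.06024.

\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma and A. Yadin, \emph{Disorder, entropy and harmonic functions}, Ann. Probab. \textbf{43} (2015), 2332--2373.

\bibitem{Boyle} M. Boyle, \emph{Lower entropy factors of sofic systems}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 541--557.

\bibitem{CL} N.-P. Chung and H. Li, \emph{Homoclinic groups, IE groups, and expansive algebraic actions}, Invent. Math. \textbf{199} (2015), 805--858.

\bibitem{CS} T. Coulhon and L. Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana \textbf{9} (1993), 293--314.

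\bibitem{CR} P. Cr\'epel and A. Raugi, \emph{Th\'eor\`eme central limite sur les groupes nilpotents}, Ann. Inst. H. Poincar\'e Sect. B \textbf{14} (1978), 145--164.

\bibitem{DS} C. Deninger and K. Schmidt, \emph{Expansive algebraic actions of discrete residually finite amenable groups and their entropy}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 769--786.

\bibitem{Elek} G. Elek, \emph{On the analytic zero divisor conjecture of Linnell}, Bull. London Math. Soc. \textbf{35} (2003), 236--238.

\bibitem{GSV} M. G\"oll, K. Schmidt and E. Verbitskiy, \emph{Algebraic actions of the discrete Heisenberg group: Expansiveness and homoclinic points}, Indag. Math. \textbf{25} (2014), 713--744; arXiv:1312.2469.

\bibitem{GK} J. Guzm\'an and C. Klivans, \emph{Chip-firing and energy minimization on M-matrices}, J. Combin. Theory Ser. A \textbf{132} (2015), 14--31.

\bibitem{HS} W. Hebisch and A. Sikora, \emph{A smooth subadditive homogeneous norm on a homogeneous group}, Studia Math. \textbf{96} (1990), 231--236.

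\bibitem{Hormander} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967), 147--171.

\bibitem{LiS} H. Li and K. Schmidt, \emph{Intrinsic ergodicity, generators and symbolic representations of algebraic group actions}, arXiv:2311.11024.

\bibitem{LT} H. Li and A. Thom, \emph{Entropy, determinants, and $L^2$-torsion}, J. Amer. Math. Soc. \textbf{27} (2014), 239--292.

\bibitem{LS} D. Lind and K. Schmidt, \emph{A survey of algebraic actions of the discrete Heisenberg group}, Russian Math. Surveys \textbf{70} (2015), 657--714.

\bibitem{LSV} D. Lind, K. Schmidt and E. Verbitskiy, \emph{Homoclinic points, atoral polynomials, and periodic points of algebraic $\Z^d$-actions}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 1060--1081.

\bibitem{MY} T. Meyerovitch and A. Yadin, \emph{Harmonic functions of linear growth on solvable groups}, Israel J. Math. \textbf{216} (2016), 149--180; arXiv:1408.6243.

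\bibitem{Passman} D.~S. Passman, \emph{The algebraic structure of group rings}, Wiley, New York, 1977.

\bibitem{SV} K. Schmidt and E. Verbitskiy, \emph{Abelian sandpiles and the harmonic model}, Comm. Math. Phys. \textbf{292} (2009), 721--759.

\bibitem{Strasser} G. Strasser, \emph{Abelian sandpiles and algebraic models}, arXiv:1707.02281.

\end{thebibliography}
\end{document}
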